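\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cc}{\mathbf c}
\newcommand{\Sing}{\Sigma_{\mathrm{sing}}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Singular Set of the Characteristic Variety]
{The Characteristic Variety for Isometric Embeddings:\\
Dimension Nine and the Size of the Singular Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bryant, Griffiths and Yang conjectured that the characteristic variety of
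the determined isometric embedding system is singular in every dimension
$n\ge5$. Han and Khuri proved this when the parameters of the system are
small and generic. We remove both assumptions for all $n\ge9$. The
borderline case $n=9$ is settled by an obstruction arising from the way the
variety separates the sphere. We also show that the projectivized singular
set always has dimension at least $n-O(\log n)$, and we find its least
dimension when $n\equiv2\pmod4$ or $n\equiv5\pmod8$. The conjecture fails
for $n=5$. It holds for symmetric systems when $n=8$, and otherwise remains
open for $n=7,8$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

A local isometric embedding of a Riemannian manifold $(M^n,g)$ in $\R^N$ is
a solution $u$ of the system
\begin{equation}\label{eq-iso}
\partial_iu\cdot\partial_ju=g_{ij},\qquad 1\le i,j\le n.
\end{equation}
We consider the determined case $N=n(n+1)/2$, in which analytic metrics
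have local solutions by the theorem of Janet and Cartan. For smooth metrics,
the method of Bryant, Griffiths and Yang \cite{BGY} is to invert the
linearization of \eqref{eq-iso}, and it relies on the smoothness of the
characteristic variety. This property underlies the existence theorems of
\cite{BGY} and of Nakamura and Maeda \cite{NM} for $n=3$, and the recent
theorem of Long \cite{Long} for $n=4$. Our subject is its failure in higher
dimensions.

We use the form of the linearized system given by Han and Khuri \cite{HK}.
Let $\cc=\{c_i^{kj}\}$ be real parameters with
\begin{equation}\label{eq-c}
c_i^{kj}=c_i^{jk},\qquad c_i^{jj}=\delta_{ij},\qquad 1\le i,j,k\le n,
\end{equation}
and let $A^k$ be the matrix with entries $(A^k)_{ij}=c_i^{kj}$. At a point
where the second fundamental form spans the normal space, the linearization
of \eqref{eq-iso} reduces in suitable coordinates to an $n\times n$ system
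with principal symbol
$$P(\xi,\cc)=\xi_1A^1+\cdots+\xi_nA^n.$$
Every choice of $\cc$ occurs. The \emph{characteristic variety} and its
\emph{singular part} are
\begin{align*}
\Sigma(\cc)&=\{\xi\in\R^n\setminus\{0\}\mid \det P(\xi,\cc)=0\},\\
\Sing(\cc)&=\{\xi\in\R^n\setminus\{0\}\mid \rank P(\xi,\cc)\le n-2\}.
\end{align*}
Both $\det P$ and its gradient vanish on $\Sing(\cc)$. As in \cite{BGY,HK},
we say that $\Sigma(\cc)$ is \emph{not smooth} if $\Sing(\cc)\ne\emptyset$.
We write $\PP\Sing(\cc)$ for the image of $\Sing(\cc)$ in the real
projective space $\PP^{n-1}$.

It was shown in \cite{BGY} that $\Sigma(\cc)$ is never smooth for
$n=6,10,14,\ldots$, and the following was proposed there.

\begin{conjecture}\label{conj}
If $n\ge5$, then $\Sing(\cc)\neq\emptyset$ for every $\cc$.
\end{conjecture}

Han and Khuri \cite{HK} proved that if $n\ge5$ and $\cc$ satisfies certain
polynomial inequalities, then $\PP\Sing(t\cc)$ contains a set of dimension
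$n-5$ for all sufficiently small $t>0$. They posed the problem of removing
the smallness assumption, and suggested that the singular set has dimension
$n-5$, possibly under further conditions on $\cc$. Our first result has no
assumption on $\cc$.

\begin{theorem}\label{thm-main}
For any $n\ge9$ and any $\cc$, the variety $\Sigma(\cc)$ is not smooth.
\end{theorem}

The second result measures the singular set. For
$N=2^{a+4b}(2l+1)$ with $0\le a\le3$, put $\nu(N)=a+4b$, and let
$\rho(N)=2^a+8b$ be the Radon--Hurwitz number. For $n\ge2$ define
\begin{equation}\label{eq-kappa}
\kappa(n)=\begin{cases}
4&\text{if }n\equiv2\pmod4,\\
5&\text{if }n\equiv3,4,5\pmod8,\\
8&\text{if }n\equiv7,8,9\pmod{16},\\
2\nu(n)+2&\text{if }n\equiv0\pmod{16},\\
\rho(4m)&\text{if }n=m\pm1\text{ with }m\equiv0\pmod{16}.
\end{cases}
\end{equation}
Since $\rho(N)\le2\nu(N)+2$, we have $\kappa(n)\le2\log_2(n+1)+6$. It
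follows that $\kappa(n)<n$ exactly when $n=6$ or $n\ge9$.

\begin{theorem}\label{thm-size}
Let $n=6$ or $n\ge9$.

\emph{(i)} For every $\cc$, the set $\Sing(\cc)$ meets every linear subspace
of $\R^n$ of dimension $\kappa(n)+1$, and
\begin{equation}\label{eq-dim}
\dim\PP\Sing(\cc)\ge n-1-\kappa(n).
\end{equation}

\emph{(ii)} For all $\cc$ outside a proper algebraic subset of the
parameter space, $\PP\Sing(\cc)$ has pure dimension $n-5$, and
$\Sigma(\cc)$ is not a topological manifold.

\emph{(iii)} If $n\equiv2\pmod4$ or $n\equiv5\pmod8$, then equality holds in
\eqref{eq-dim} for some $\cc$.
\end{theorem}

Thus the dimension suggested in \cite{HK} is correct for generic parameters
of any size. For $n=13,21,\ldots$ it can drop to $n-6$, but no further.

Both theorems rest on a statement about matrices. Call a linear map
$A:\R^k\to M_n(\R)$ \emph{admissible} if $\rank A(\xi)\ge n-1$ for all
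$\xi\ne0$.

\begin{theorem}\label{thm-matrix}
If $n\ge2$ and $A:\R^k\to M_n(\R)$ is admissible, then $k\le\kappa(n)$. This
bound is attained whenever $n\not\equiv0,\pm1\pmod{16}$.
\end{theorem}

For families of invertible matrices the optimal bound is $\rho(n)$, by
Adams \cite{Adams} and Adams, Lax and Phillips \cite{ALP}. The closest
earlier result to Theorem \ref{thm-matrix} is due to Causin \cite{Causin},
who proved that $k\le2\nu(n)+2$ for even $n$. This gives our upper bound
when $n\equiv2\pmod4$ or $8\mid n$. It also implies Conjecture \ref{conj}
for even $n\ge10$, although the conjecture is not discussed there. For
$n\equiv\pm3\pmod 8$ we use relations among Stiefel--Whitney classes of a
kind familiar from the theory of maps of corank one; see \cite{KT,FM}.

The main point is the case $n=9$. There the relations among
Stiefel--Whitney classes in Section \ref{sec-matrix} give only $k\le9$, and
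the relation in $K$-theory gives only $k\le10$, so neither produces a
singular point. We use in addition that a smooth characteristic variety
would cut $\Sph^8$ into two pieces interchanged by the antipodal map. This
restricts the cohomology ring of the variety, in a way that is incompatible
with the line bundle formed by the kernels of the symbol. A related
argument improves Causin's bound from $6$ to $5$ when $n\equiv4\pmod8$.

Three dimensions are left out of Theorem \ref{thm-size}. For $n=5$, the
example behind part (iii) shows that Conjecture \ref{conj} is false. For
$n=8$ we prove the conjecture for symmetric systems (Theorem
\ref{thm-eight}). We do not decide it for $n=7$, or for general $\cc$ when
$n=8$; see Remark \ref{rem-final}.

The paper is arranged as follows. Section \ref{sec-symbol} describes the
principal symbol in invariant terms. Section \ref{sec-hyper} contains the
topological obstructions. Theorem \ref{thm-matrix} is proved in Section
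\ref{sec-matrix}, and the results on the characteristic variety are deduced
in Section \ref{sec-char}.

\section{The Principal Symbol}\label{sec-symbol}

In this section we identify the symbols $P(\xi,\cc)$ with symmetric
bilinear maps, and record a transversality statement and an example.

We first recall the origin of the parameters \cite{BGY,HK}. Let $h_{jk}$ be
the second fundamental form of $u$, and split a variation of $u$ into its
tangential components $v_j$ and its normal part $v^\perp$. The linearization
of \eqref{eq-iso} is
$$\nabla_jv_k+\nabla_kv_j-2h_{jk}\cdot v^\perp=f_{jk}.$$
Suppose that the vectors $h_{jk}$ with $j<k$ form a basis of the normal
space. Then there is a unique $\cc$ satisfying \eqref{eq-c} and
$\sum_{j,k}c_i^{kj}h_{jk}=0$ for all $i$. Contraction with $c_i^{kj}$
eliminates $v^\perp$ and leaves a system with symbol $P(\xi,\cc)$.

By \eqref{eq-c}, the bilinear map $B_\cc(\xi,\eta)=P(\xi,\cc)\eta$ is
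symmetric, and $B_\cc(e_j,e_j)=e_j$ for the standard basis. The second
condition is only a normalization.

\begin{lemma}\label{lem-normal}
Let $V$ be a real vector space of dimension $n$, and let $B:V\times V\to V$
be a symmetric bilinear map such that $B(\xi,\cdot)$ is invertible for some
$\xi$. Then $B=B_\cc$ for some $\cc$, with respect to suitable bases of the
source and of the target.
\end{lemma}

\begin{proof}
By polarization the vectors $B(e,e)$ span $V$. Hence
$$\det\big(B(e_1,e_1),\ldots,B(e_n,e_n)\big)\cdot\det(e_1,\ldots,e_n)$$
is a nonzero polynomial on $V^n$. At a point where it does not vanish, take
$\{e_j\}$ as the basis of the source and $\{B(e_j,e_j)\}$ as that of the
target.
\end{proof}

Let $R_r\subset M_n(\R)$ be the manifold of matrices of rank $n-r$. It has
codimension $r^2$, and its normal space at $T$ is
$\operatorname{Hom}(\ker T,\operatorname{coker}T)$. A linear map
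$A:\R^k\to M_n(\R)$ will be called \emph{transverse} if its restriction to
$\R^k\setminus\{0\}$ is transverse to every $R_r$.

\begin{lemma}\label{lem-transverse}
Almost every linear map $\R^k\to M_n(\R)$ is transverse. The symbol
$P(\cdot,\cc)$ is transverse for all $\cc$ outside a proper algebraic
subset of the parameter space.
\end{lemma}

\begin{proof}
For $\xi\ne0$ the evaluation $A\mapsto A(\xi)$ is surjective, so the first
claim follows from the parametric transversality theorem.

The evaluation $B\mapsto B(\xi,\cdot)$ is also surjective on symmetric
bilinear maps. Indeed, if $\ell$ is a linear form with $\ell(\xi)=1$, then
$$B(v,w)=\ell(v)Tw+\ell(w)Tv-\ell(v)\ell(w)T\xi$$
satisfies $B(\xi,\cdot)=T$. Thus almost every symmetric $B$ is transverse.
The map $(G,\cc)\mapsto GB_\cc$, with $G\in GL_n(\R)$, is a diffeomorphism
onto an open set of symmetric bilinear maps, and transversality does not
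depend on $G$. So the exceptional $\cc$ form a set of measure zero. This set
is semialgebraic, and therefore lies in a proper algebraic subset.
\end{proof}

The following example is the algebra associated with Cartan's isoparametric
cubic in five variables \cite{Cartan}. Let $V_5$ be the space of traceless
symmetric real $3\times3$ matrices, with the product
$$v\circ w=vw+wv-\tfrac23\tr(vw)I.$$

\begin{lemma}\label{lem-cartan}
For $v\in V_5\setminus\{0\}$, the map $w\mapsto v\circ w$ has rank at least
$4$. Its determinant is a nonzero constant multiple of $\tr(v^2)\det v$.
\end{lemma}

\begin{proof}
By $SO(3)$-invariance we may take
$v=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. At most one
$\lambda_i$ is zero. On the off-diagonal matrices the map is diagonal, with
eigenvalues $\lambda_i+\lambda_j=-\lambda_l$, where $\{i,j,l\}=\{1,2,3\}$.

The map also preserves the plane of traceless diagonal matrices. If it kills
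$\operatorname{diag}(\mu_1,\mu_2,\mu_3)$, then the products
$\lambda_i\mu_i$ have a common value $t$. If $t\ne0$, then
$\sum\lambda_i^{-1}=0=\sum\lambda_i$, which gives $\sum\lambda_i^2=0$. Hence
$t=0$, so two of the $\mu_i$ vanish, and then all three do. The determinant
on this plane is thus a nonzero symmetric quadratic form in the
$\lambda_i$, that is, a nonzero multiple of $\tr(v^2)$.
\end{proof}

\section{Hypersurfaces of Projective Spaces}\label{sec-hyper}

In this section we prove two restrictions on the cohomology of a
hypersurface, one in $\PP^8$ and one in $\PP^5$.

All cohomology has coefficients in $\mathbb Z/2$. We write $\int_N$ for
evaluation on the fundamental class of a closed manifold $N$, which need
not be connected. The generator of $H^1(\PP^d)$, and its restriction to any
subset, is denoted by $x$. Two standard facts will be used repeatedly. If
$N=\partial M$ with $M$ compact, then $\int_N$ vanishes on classes that
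extend to $M$. If $N$ is orientable, then $\int_N$ vanishes on the image of
$\Sq^1$.

The first lemma is a mod $2$ form of the classical observation that a
hypersurface of a sphere has a split linking form; see \cite{Hantzsche,KK}
for hypersurfaces of $\Sph^4$.

\begin{lemma}\label{lem-link}
Let $0$ be a regular value of a smooth function $f$ on $\Sph^8$, and set
$N=\{f=0\}$ and $M_\pm=\{\pm f\ge0\}$. For $j\le6$, every $\alpha\in H^j(N)$
is a sum $\alpha_++\alpha_-$ in which $\alpha_\pm$ extends to $M_\pm$.
Moreover,
\begin{equation}\label{eq-link}
\int_N\alpha\Sq^1\alpha=0\quad\text{for all }\alpha\in H^3(N).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the Mayer--Vietoris sequence, because
$H^{j+1}(\Sph^8)=0$. For $\alpha\in H^3(N)$ we then have
$$\alpha\Sq^1\alpha=\alpha_+\Sq^1\alpha_++\alpha_-\Sq^1\alpha_-
+\Sq^1(\alpha_+\alpha_-).$$
The first two terms extend to $M_+$ and $M_-$ respectively, and $N$ is
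orientable. So each of the three terms has integral zero.
\end{proof}

\begin{lemma}\label{lem-eight}
Let $0$ be a regular value of an odd smooth function $f$ on $\Sph^8$, and
let $Z\subset\PP^8$ be the image of $\{f=0\}$. If $z\in H^1(Z)$ satisfies
$xz=0$, then $\int_Zz^7=0$.
\end{lemma}

\begin{proof}
Keep the notation of Lemma \ref{lem-link}. Let $\pi:N\to Z$ be the double
cover and $\sigma$ the antipodal map. Since $f$ is odd, $\sigma$
interchanges $M_+$ and $M_-$. The transfer $\pi_!$ satisfies
$\pi_!\sigma^*=\pi_!$ and $\pi^*\pi_!=1+\sigma^*$, and the Gysin sequence
$$H^1(N)\xrightarrow{\ \pi_!\ }H^1(Z)\xrightarrow{\ x\ }H^2(Z)$$
is exact. Hence $z=\pi_!\beta$ for some $\beta\in H^1(N)$. Write
$\beta=\beta_++\beta_-$ as in Lemma \ref{lem-link}, and put
$$a=\beta_++\sigma^*\beta_-,\qquad b=\sigma^*a.$$
Then $a$ extends to $M_+$, $\pi_!a=z$, and $\pi^*z=a+b$. By the projection
formula,
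\begin{equation}\label{eq-z7}
\int_Zz^7=\int_Na(a+b)^6=\int_N\big(a^7+a^5b^2+a^3b^4+ab^6\big).
\end{equation}

We have $\int_Na^7=0$, since $a$ extends to $M_+$. Applying $\sigma$, and
then using $\Sq^1(ab^5)=a^2b^5+ab^6$, we get
$$\int_Na^5b^2=\int_Na^2b^5=\int_Nab^6.$$
So the second and fourth terms in \eqref{eq-z7} cancel. For the third, note
that $\Sq^1(ab^2)=a^2b^2$, and hence
$$a^3b^4=(ab^2)\Sq^1(ab^2).$$
Its integral is zero by \eqref{eq-link}.
\end{proof}

For a closed hypersurface $i:Z\hookrightarrow\PP^d$, let
$i_!:H^j(Z)\to H^{j+1}(\PP^d)$ denote the Gysin map.

\begin{lemma}\label{lem-five}
Let $0$ be a regular value of a smooth function $f$ on $\PP^5$, and let
$Z=\{f=0\}$. If $y\in H^1(Z)$ satisfies $i_!y=0$, then $i_!(y^3)=0$.
\end{lemma}

\begin{proof}
Here $i_!$ is the coboundary in the Mayer--Vietoris sequence of the sets
$M_\pm=\{\pm f\ge0\}$. In particular it commutes with Steenrod squares, and
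it kills classes that extend to $M_+$ or to $M_-$. By exactness $y=a+b$,
where $a$ extends to $M_+$ and $b$ extends to $M_-$.

Write $i_!(ab)=\epsilon x^3$. Since $\Sq^2x^3=x^5$ and $\Sq^1x^4=0$,
$$\epsilon x^5=i_!\Sq^2(ab)=i_!(a^2b^2)=\Sq^1i_!(ab^2)=0.$$
Thus $i_!(ab)=0$. As $y^3=a^3+b^3+\Sq^1(ab)$, the lemma follows.
\end{proof}

\section{Linear Families of Corank at Most One}\label{sec-matrix}

In this section we prove Theorem \ref{thm-matrix}.

Let $L$ be the tautological line bundle on $\PP^{k-1}$. An odd map
$\Sph^{k-1}\to M_N(\R)$ defines a homomorphism from the trivial bundle
$\R^N$ to the sum $NL$ of $N$ copies of $L$, and similarly over $\C$.
Adams' computation of the $K$-theory of projective spaces
\cite[Theorems 7.3 and 7.4]{Adams} gives
\begin{align}
N(1-[L])=0\ \text{ in }KO(\PP^{k-1})
&\iff k\le\rho(N),\label{eq-KO}\\
N(1-[L\otimes\C])=0\ \text{ in }K(\PP^{k-1})
&\iff k\le2\nu(N)+2.\label{eq-KU}
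\end{align}

Suppose that $A:\R^k\to M_n(\R)$ is admissible and transverse. Then $0$ is a
regular value of $\det A$ on $\Sph^{k-1}$, and
$$Z=\{[\xi]\in\PP^{k-1}\mid\det A(\xi)=0\}$$
is a closed smooth hypersurface. The kernels of $A$ form a line bundle $K$
on $Z$. Set $y=w_1(K)$.

\begin{lemma}\label{lem-classes}
In $H^2(Z)$ we have
\begin{equation}\label{eq-w2}
\binom n2x^2+nxy=0.
\end{equation}
For every $j\ge0$,
\begin{equation}\label{eq-push}
i_!(y^j)=\binom n{j+1}x^{j+1},\qquad
i_!\big((x+y)^j\big)=\binom{n+j}{j+1}x^{j+1}.
\end{equation}
\end{lemma}

\begin{proof}
On $Z$ there is an exact sequence $0\to K\to\R^n\to nL\to C\to0$, where $C$
is a line bundle. Hence $w_2(K\oplus nL)=0$, which is \eqref{eq-w2}.

Next, identify $Z$ with the set of pairs
$([\xi],[\eta])\in\PP^{k-1}\times\PP^{n-1}$ such that $A(\xi)\eta=0$. Then
$y$ is the restriction of the generator of $H^1(\PP^{n-1})$, which we also
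call $y$. The expression $A(\xi)\eta$ is a section of a sum of $n$ line
bundles, each with first Stiefel--Whitney class $x+y$. This section
vanishes transversally: varying $\eta$ gives the image of $A(\xi)$, and
varying $\xi$ gives the remaining direction because $A$ is transverse to
$R_1$. So $Z$ is Poincar\'e dual to $(x+y)^n$. Pushing forward to
$\PP^{k-1}$ extracts the coefficient of $y^{n-1}$. Applied to $y^j(x+y)^n$
and to $(x+y)^{n+j}$, this yields \eqref{eq-push}.
\end{proof}

The next lemma is due to Causin \cite{Causin}. We include a proof, since
its first part is needed again in Section \ref{sec-char}. Let $\cof T$
denote the matrix of cofactors of $T$.

\begin{lemma}\label{lem-causin}
If $T\in M_n(\R)$ has rank at least $n-1$, then $T+\sqrt{-1}\,\cof T$ is
invertible. If $n$ is even and $A:\R^k\to M_n(\R)$ is admissible, then
$k\le2\nu(n)+2$.
\end{lemma}

\begin{proof}
Write $T=UDV$ with $U,V\in SO(n)$ and
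$D=\operatorname{diag}(d_1,\ldots,d_n)$. Then $\cof T=U(\cof D)V$. The
numbers $d_j+\sqrt{-1}\prod_{l\ne j}d_l$ are nonzero, since at most one
$d_j$ vanishes. This proves the first assertion. For even $n$, the map
$A+\sqrt{-1}\,\cof A$ is odd and trivializes $nL\otimes\C$. Now apply
\eqref{eq-KU}.
\end{proof}

For odd $n$ we use a different relation in $K$-theory.

\begin{lemma}\label{lem-odd}
If $n\ge3$ is odd and $A:\R^k\to M_n(\R)$ is admissible and transverse, then
$k\le\rho\big(2(n^2-1)\big)$.
\end{lemma}

\begin{proof}
Let $U$ be a closed tubular neighborhood of $Z$, and extend $K$ to a line
subbundle of $\R^n$ over $U$. The homomorphisms $A:\R^n\to nL$ and
$\det A:\R\to L^{\otimes n}\cong L$ are invertible off $Z$. They define
difference elements \cite[Part II]{ABS}
$$d(A),\ d(\det A)\in
KO(\PP^{k-1},\PP^{k-1}\setminus\operatorname{int}U)=KO(U,\partial U).$$

If $U$ is thin enough, $A$ is injective on $K^\perp$ over $U$. It then
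induces a homomorphism of line bundles
$$A':\R^n/K^\perp\to nL/A(K^\perp),$$
and $d(A)=d(A')$ by additivity. Taking top exterior powers identifies
$\det A$ with the tensor product of $A'$ and the identity of
$\det K^\perp\cong K$. Therefore $d(\det A)=[K]\,d(A)$. Since $K\otimes K$
is trivial, we obtain $d(A)^2=d(\det A)^2$.

The image of this identity in $KO(\PP^{k-1})$ is
$n^2(1-[L])^2=(1-[L])^2$. Since $(1-[L])^2=2(1-[L])$, the lemma follows
from \eqref{eq-KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-matrix}]
Suppose that the bound fails. After restricting $A$ to a subspace we may
assume that $k=\kappa(n)+1$. Admissibility is an open condition, so by
Lemma \ref{lem-transverse} we may also assume that $A$ is transverse. For
odd $n$ set
$$z=\begin{cases}y&\text{if }n\equiv1\pmod4,\\
x+y&\text{if }n\equiv3\pmod4.\end{cases}$$
Then \eqref{eq-w2} says that $xz=0$. Recall that $\binom l{2^s}$ is odd
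exactly when $2^s$ occurs in the binary expansion of $l$.\medskip

\textit{Case 1. $n\equiv2\pmod4$ and $k=5$.} Lemma \ref{lem-classes} gives
$x^2=0$ on $Z$ and $i_!y=x^2$. Then $x^4=i_!(x^2y)=0$ in $H^4(\PP^4)$, which
is false.\medskip

\textit{Case 2. $n\equiv3,5\pmod8$ and $k=6$.} By \eqref{eq-push},
$i_!(z^3)=x^4$. Then $x^5=i_!(xz^3)=0$ in $H^5(\PP^5)$, which is
false.\medskip

\textit{Case 3. $n\equiv4\pmod8$ and $k=6$.} The function $\det A$ on
$\Sph^5$ is even and descends to $\PP^5$. By \eqref{eq-push}, $i_!y=0$ and
$i_!(y^3)=x^4$. This contradicts Lemma \ref{lem-five}.\medskip

\textit{Case 4. $n\equiv7,9\pmod{16}$ and $k=9$.} The function $\det A$ on
$\Sph^8$ is odd. The number $\binom{n+7}8$ is odd if $n\equiv7$, and
$\binom n8$ is odd if $n\equiv9$. In both cases \eqref{eq-push} gives
$i_!(z^7)=x^8$, that is, $\int_Zz^7=1$. Since $xz=0$, this contradicts Lemma
\ref{lem-eight}.\medskip

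\textit{Case 5. $8\mid n$.} Here $\kappa(n)=2\nu(n)+2$, and Lemma
\ref{lem-causin} gives a contradiction.\medskip

\textit{Case 6. $n=m\pm1$ with $16\mid m$.} The number
$2(n^2-1)=2m(m\pm2)$ is an odd multiple of $4m$, and Lemma \ref{lem-odd}
gives a contradiction.\medskip

It remains to give examples with $k=\kappa(n)$. Any transverse map
$\R^4\to M_n(\R)$ is admissible. Indeed, for $r\ge2$ the preimage of $R_r$
in $\R^4\setminus\{0\}$ is a cone of dimension at most zero, and so is
empty. This covers $n\equiv2\pmod4$.

Left multiplication in the octonions gives a linear map
$\gamma:\R^8\to M_8(\R)$ with $\gamma(\xi)$ invertible for $\xi\ne0$. Taking
direct sums with restrictions of $\gamma$, we see that it suffices to treat
$n=3,4,5$ with $k=5$ and $n=7,8,9$ with $k=8$.

For $n=3$ take the inclusion $V_5\subset M_3(\R)$, and for $n=5$ use Lemma
\ref{lem-cartan}. For $n=4$, Xu \cite[Section 3]{Xu} has exhibited, with a
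proof by computer algebra, eleven linear forms on $M_4(\R)$ whose common
kernel contains no nonzero matrix of rank at most $2$. This kernel has
dimension at least $5$. For $n=8$ take $\gamma$ itself. For $n=7$ delete
one row and one column of $\gamma$, and for $n=9$ add a row and a column of
zeros.
\end{proof}

\section{The Singular Set in Higher Dimensions}\label{sec-char}

We now return to the isometric embedding system. We begin with the example
needed for part (iii) of Theorem \ref{thm-size}.

\begin{lemma}\label{lem-example}
If $n\equiv5\pmod8$, there is a $\cc$ for which $\Sing(\cc)\cup\{0\}$ is a
linear subspace of $\R^n$ of dimension $n-5$.
\end{lemma}

\begin{proof}
Let $N=n-5$. A direct sum of restrictions of $\gamma$ gives a linear map
$\Gamma:V_5\to M_N(\R)$ with $\Gamma(v)$ invertible for $v\ne0$. On
$V_5\oplus\R^N$ define a symmetric bilinear map by
$$B\big((v,p),(w,q)\big)=\big(v\circ w,\ \Gamma(v)q+\Gamma(w)p\big).$$
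The operator $B((v,p),\cdot)$ is block triangular, with diagonal blocks
$w\mapsto v\circ w$ and $\Gamma(v)$. By Lemma \ref{lem-cartan}, it has rank
at least $n-1$ if $v\ne0$, and it is invertible if $\det v\ne0$. If $v=0$
and $p\ne0$, then $N\ge8$ and its kernel contains $\R^N$. The result now
follows from Lemma \ref{lem-normal}.
\end{proof}

For $n=5$ this gives $\Sing(\cc)=\emptyset$, and the same holds for all
nearby parameters. In this example $\det P$ is a multiple of
$\tr(v^2)\det v$. Its gradient does not vanish on $\Sigma(\cc)$, since the
derivative of $\det v$ at $\operatorname{diag}(\lambda,-\lambda,0)$ in the
direction $\operatorname{diag}(-1,0,1)$ is $-\lambda^2$. So the smallness
assumption of \cite{HK} cannot be dropped in dimension five.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-size}]
Let $n=6$ or $n\ge9$, and write $\kappa=\kappa(n)$, so that $\kappa+1\le n$.
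If a subspace of dimension $\kappa+1$ missed $\Sing(\cc)$, the restriction
of $P(\cdot,\cc)$ to it would be admissible, contrary to Theorem
\ref{thm-matrix}. This proves Theorem \ref{thm-main} and the first
assertion of (i).

The projective $\kappa$-planes through a given point of $\PP^{n-1}$ have
codimension $n-1-\kappa$ in the Grassmannian. Hence a semialgebraic set of
dimension less than $n-1-\kappa$ misses some $\kappa$-plane, and
\eqref{eq-dim} follows.

For (ii), by Lemma \ref{lem-transverse} we may assume that $P(\cdot,\cc)$ is
transverse. Let $[\xi]$ be a point where $P$ has rank $n-r$ with $r\ge2$;
such points exist by (i). Work in an affine chart around $[\xi]$, and let
$Q$ be the Schur complement of an invertible $(n-r)\times(n-r)$ block of
$P$. Then $Q$ takes values in $M_r(\R)$, vanishes at $[\xi]$, and has the
same corank as $P$. Transversality means that $Q$ is a submersion at
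$[\xi]$. Matrices of corank exactly $2$ occur in every neighborhood of $0$
in $M_r(\R)$. Therefore the points where $P$ has corank exactly $2$ are
dense in $\PP\Sing(\cc)$, and they form a manifold of dimension $n-5$.

Near a point of corank $2$, the variety $\Sigma(\cc)$ is the product of
$\R^{n-4}$ with
$$\{Q\in M_2(\R)\mid\det Q=0\},$$
which is the cone over a torus. Its local homology at that point is not
that of a manifold. This proves (ii).

If $n\equiv2\pmod4$, the right side of \eqref{eq-dim} is $n-5$, and equality
holds for generic $\cc$ by (ii). If $n\equiv5\pmod8$, it is $n-6$, and
equality holds for the parameters of Lemma \ref{lem-example}. This proves
(iii).
\end{proof}

In dimension eight we can treat systems with a constant symmetrizer. The
corresponding question for spaces of symmetric matrices is studied in
\cite{FFL}. The proof combines Lemma \ref{lem-causin} with the device of
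enlarging a family of matrices, as in \cite{ALP}.

\begin{theorem}\label{thm-eight}
Let $n=8$, and suppose that $GA^1,\ldots,GA^8$ are symmetric for some
$G\in GL_8(\R)$. Then $\Sing(\cc)$ meets every linear hyperplane of $\R^8$.
In particular $\Sigma(\cc)$ is not smooth.
\end{theorem}

\begin{proof}
Suppose that a hyperplane $E$ misses $\Sing(\cc)$. For $\xi\in E$ put
$$S(\xi)=GP(\xi,\cc)+\sqrt{-1}\,\cof\big(GP(\xi,\cc)\big).$$
This complex symmetric matrix is odd in $\xi$, and it is invertible for
$\xi\ne0$ by Lemma \ref{lem-causin}. For $w\in\C^3$ let $J(w)$ be the
complex skew-symmetric $4\times4$ matrix with
$$J_{12}=\overline{J_{34}}=w_1,\qquad J_{13}=-\overline{J_{24}}=w_2,\qquad
J_{14}=\overline{J_{23}}=w_3.$$
Its Pfaffian is $|w|^2$, so it is invertible for $w\ne0$.

On the space of complex $8\times4$ matrices $X$, consider the real linear
operator
$$T(\xi,w)X=S(\xi)\overline X+XJ(w).$$
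The two summands are orthogonal. Indeed, their Hermitian product is
$\tr(X^{t}\,\overline S XJ)$, which vanishes because $X^t\,\overline SX$ is
symmetric and $J$ is skew-symmetric. Hence $T(\xi,w)$ is invertible for
$(\xi,w)\ne0$. Since $E\oplus\C^3$ has real dimension $13$, we obtain an odd
map $\Sph^{12}\to GL_{64}(\R)$. By \eqref{eq-KO} this requires
$13\le\rho(64)=12$, a contradiction.
\end{proof}

\begin{remark}\label{rem-final}
By Theorem \ref{thm-matrix}, an admissible map $\R^n\to M_n(\R)$ with
$n\ge2$ exists if and only if $n\in\{2,3,4,5,7,8\}$. Thus $n=6$ and $n\ge9$
are exactly the dimensions in which every real first order $n\times n$
symbol in $n$ variables has corank at least two at some nonzero covector. A
proof of Conjecture \ref{conj} for $n=7$ or $n=8$ would have to use the
identity $P(\xi,\cc)\eta=P(\eta,\cc)\xi$, which the octonionic examples
above do not satisfy. We do not know whether the conjecture holds in these
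two dimensions.
\end{remark}

\end{document}
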